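\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the push-forward theorem]{A short proof of the
push-forward theorem for roots of polynomials under fractional differential
flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a random polynomial of degree $N$ with independent coefficients and apply
the operator $z^{a}(d/dz)^{b}$ to it $\lceil Nt\rceil$ times, where $a$ and
$b$ are real. Hall, Ho, Jalowy, and Kabluchko proved that the limiting root
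distribution then moves by an explicit radial transport map. We give a short,
self-contained proof of their theorem, under the same hypotheses.

The Kabluchko--Zaporozhets theorem, on which the original proof rests, is not
assumed. We derive the form of it that we need from two elementary lemmas,
without a Littlewood--Offord type inequality, the Poisson--Jensen formula, or
compactness of subharmonic functions. Flows that raise, preserve, or lower the
degree are handled by a single computation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the roots of a random polynomial of large degree $N$ after
about $Nt$ applications of the operator
\begin{equation}
z^{a}\left(\frac{d}{dz}\right)^{b},\qquad a,b\in\mathbb{R}. \label{op}
\end{equation}
When the initial polynomial has independent coefficients, Hall, Ho, Jalowy, and
Kabluchko \cite[Theorem 4.4 and Corollary 4.6]{HHJK} showed that the limiting
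root distribution at time $t$ is a push-forward of the one at time $0$. Our
purpose is to give a simpler proof of that result, which appears below as
Theorem \ref{push.thm} and Corollary \ref{push.cor}.

Apart from basic measure theory, the proof uses three classical facts:
Stirling's formula, the identity $\Delta\log|z|=2\pi\delta_{0}$, and the mean
value formula
\begin{equation}
\frac{1}{2\pi}\int_{0}^{2\pi}\log|z-Re^{i\theta}|\,d\theta=\log\max(|z|,R).
\label{mean}
\end{equation}
It relies on no earlier result about random polynomials.

\subsection{Prior results on repeated differentiation}

We first fix the mode of convergence.

\begin{definition}
For a nonzero polynomial $P$, let $\nu(P)$ be the measure that counts the roots
of $P$ with multiplicity. A sequence of random polynomials $P^{N}$ has
\textbf{limiting root distribution} $\mu$ if $\nu(P^{N})/\deg P^{N}$ converges
weakly in probability to the deterministic probability measure $\mu$.
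\end{definition}

Kabluchko and Zaporozhets \cite{KZ} found the limiting root distribution of a
polynomial with independent coefficients in terms of the exponential growth
rates of those coefficients. Their proof uses the Kolmogorov--Rogozin
inequality to bound the polynomial from below at a point, and the
Poisson--Jensen formula to pass from points to measures. Bloom and Dauvergne
\cite{BD} carried out the second step by a compactness theorem for subharmonic
functions. Using a stronger small ball estimate, they also obtained almost sure
convergence, which is not claimed in \cite{HHJK} or here.

Feng and Yao \cite{FY} applied the method of \cite{KZ} to repeated derivatives.
Hoskins and Kabluchko \cite{HK} showed that the resulting measures solve the
equation proposed by O'Rourke and Steinerberger \cite{OS}, and Campbell,
O'Rourke, and Renfrew \cite{COR} connected them with free probability. The
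transport description for all the operators \eqref{op} is due to \cite{HHJK}.
More recently, the same evolution has been established in other models: by Hall
and Perales \cite{HP} for certain deterministic polynomials $p(z^{m})$, and by
Jalowy \cite{Jal} and O'Rourke \cite{OR} for derivatives of polynomials with
independent, radially distributed \textit{roots}. These models do not contain
the one considered here.

\subsection{The case of repeated differentiation}

The statement is simplest for $a=0$ and $b=1$. If $\mu_{0}$ is the limiting
root distribution of the initial polynomial $P_{0}^{N}$, put
\begin{equation}
\alpha_{0}(R)=\mu_{0}(\{|z|\leq R\}),\qquad m_{0}(w)=\frac{\alpha_{0}(|w|)}{w}.
\label{alpha0}
\end{equation}
The measure $\mu_{0}$ is radial, and $m_{0}$ is its Cauchy transform.

\begin{theorem}[{\cite[Theorem 1.6]{HHJK}}]\label{diff.thm}
Let $P_{0}^{N}$ satisfy Assumption \ref{initial.assumption} below, suppose that
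$\alpha_{0}$ is continuous, and let $0<t<1$. Then the $\lceil Nt\rceil$-th
derivative of $P_{0}^{N}$ has limiting root distribution
\[
\frac{1}{1-t}(T_{t})_{\#}(\mu_{0}|_{A_{t}}),\qquad
T_{t}(w)=w-\frac{t}{m_{0}(w)},\quad A_{t}=\{w:\alpha_{0}(|w|)>t\}.
\]
\end{theorem}

\begin{example}
For the Weyl polynomials $\sum_{j=0}^{N}\xi_{j}(\sqrt{N}z)^{j}/\sqrt{j!}$, the
measure $\mu_{0}$ is uniform on the unit disk. The mass in $|w|\leq\sqrt{t}$
disappears, and the rest is moved by $w\mapsto w-t/\bar{w}$.
\end{example}

\subsection{What is simplified}

The proof in \cite{HHJK} computes the asymptotics of the new coefficients,
invokes the theorem of \cite{KZ}, and compares radial quantiles. We keep this
outline and its short final step. We also keep the strategy of \cite{KZ} of
working with logarithmic potentials. The three technical steps are replaced as
follows.

\begin{enumerate}
\item \textbf{Cancellation} (Lemma \ref{point.lem}). Close to the largest term
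of the polynomial, one can find any fixed number $k$ of terms with distinct
exponential growth rates. Such terms cannot cancel each other. Resampling these
$k$ coefficients therefore does the work of the Kolmogorov--Rogozin inequality.
The use of terms of widely separated sizes comes from Tao and Vu
\cite[Lemma 9.2]{TVlocal}; see also \cite[Lemma 4.2]{DNV}. Their estimates are
quantitative and need moment conditions. With $k$ fixed, bounded convergence is
enough.

\item \textbf{From points to measures} (Lemma \ref{potential.lem}). We compare
the potential at \textit{two} points. The difference obeys a deterministic
$L^{2}$ bound, wherever the roots are, so no separate tightness or compactness
argument is needed. Combining an $L^{2}$ bound with convergence in measure is a
familiar device \cite[Lemma 3.1]{TVcirc}, and the underlying kernel estimate is
standard (a version is recorded in \cite[Section 2.2]{Jal}).

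\item \textbf{The coefficients} (Lemma \ref{multiplier.lem}). The first step
needs only an upper bound on the coefficients at the bottom of their range, and
Fatou's lemma supplies it. This removes the uniform two-sided estimates in the
three cases of \cite[Theorem 3.7]{HHJK} and the bookkeeping of vanishing
coefficients in \cite[Lemma 2.5]{HHJK}. It also covers growth rates equal to
$-\infty$ at an endpoint, for which \cite[Remark 3.5]{HHJK} has to reopen the
proof in \cite{KZ}.
\end{enumerate}

\section{The fractional flow}

Throughout, $a$, $b$, and $t>0$ are fixed, and we write
\[
c=a-b,\qquad n=\lceil Nt\rceil,\qquad
\gamma(x)=\frac{\Gamma(x)}{\Gamma(x-b)}\quad(x\geq1),
\]
with $1/\Gamma=0$ at the poles of $\Gamma$. We always assume that $1+ct>0$,
which is the condition $t<t_{\max}$ of \cite{HHJK}.

The operator \eqref{op} acts on powers by $z^{p}\mapsto\gamma(p+1)z^{p+c}$.
Dividing it by $N^{b}$, iterating, and discarding negative powers leads to the
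following definition.

\begin{definition}\label{flow.def}
For $0\leq j\leq N$, let
\begin{equation}
\lambda_{j;N}=\prod_{m=0}^{n-1}N^{-b}\gamma(j+1+cm)\quad\text{if }j+cNt\geq0,
\label{lambda}
\end{equation}
and let $\lambda_{j;N}=0$ otherwise. If
$P_{0}^{N}(z)=\sum_{j=0}^{N}p_{j}z^{j}$, set
\[
Q_{t}^{N}(z)=\sum_{j=0}^{N}\lambda_{j;N}\,p_{j}z^{j},\qquad
P_{t}^{N}(z)=z^{\lceil cNt\rceil}Q_{t}^{N}(z).
\]
\end{definition}

Every argument of $\gamma$ in \eqref{lambda} is at least $1$, because $m<Nt$.
Both $Q_{t}^{N}$ and $P_{t}^{N}$ are polynomials. They are those of
\cite[Definition 2.3]{HHJK}, up to the constant factor $N^{b(Nt-n)}$, which has
no effect on the roots.

\section{The exponential profile of \texorpdfstring{$Q_{t}^{N}$}{Q}}

We first find the limiting root distribution of a polynomial with independent
coefficients under a weak hypothesis on their size. We then check that
hypothesis for the multipliers $\lambda_{j;N}$.

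\subsection{Random polynomials with independent coefficients}

Let $\xi_{0},\xi_{1},\ldots$ be i.i.d.\ complex random variables, not almost
surely constant, with $\mathbb{E}\log(1+|\xi_{0}|)<\infty$.

\begin{definition}\label{profile.def}
A \textbf{profile} with threshold $\alpha_{\min}\in[0,1)$ is a function
$g:[0,1]\rightarrow[-\infty,\infty)$ that equals $-\infty$ on
$[0,\alpha_{\min})$, is finite on $(\alpha_{\min},1]$, and has $e^{g}$
continuous on $[\alpha_{\min},1]$.

It is a \textbf{concave profile} if, in addition, $g$ is concave on
$(\alpha_{\min},1]$ and its left derivative $g'$ satisfies $g'(1)>-\infty$. Its
\textbf{radius function} is then the bounded, nondecreasing function
\[
r(\alpha)=
\begin{cases}
e^{-g'(\alpha)} & \alpha>\alpha_{\min}\\
0 & \alpha\leq\alpha_{\min}.
\end{cases}
\]
\end{definition}

The hypothesis on the initial polynomial is that of
\cite[Assumption 3.6]{HHJK}.

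\begin{assumption}\label{initial.assumption}
We have $P_{0}^{N}(z)=\sum_{j=0}^{N}\xi_{j}a_{j;N}z^{j}$, where the $a_{j;N}$
are deterministic and, for some concave profile $g_{0}$ with threshold $0$,
\[
\lim_{N\rightarrow\infty}\max_{0\leq j\leq N}
\left||a_{j;N}|^{1/N}-e^{g_{0}(j/N)}\right|=0.
\]
\end{assumption}

For the evolved polynomial we will verify only the following condition.

\begin{definition}\label{follows.def}
A deterministic array $(u_{j;N})_{0\leq j\leq N}$ \textbf{follows} the profile
$g$ if, along every sequence of pairs $(j,N)$ with $N\rightarrow\infty$ and
$j/N\rightarrow\alpha$,
\begin{align}
\limsup\frac{1}{N}\log|u_{j;N}|&\leq g(\alpha),\label{upper}\\
\lim\frac{1}{N}\log|u_{j;N}|&=g(\alpha)\qquad\text{if }\alpha>\alpha_{\min}.
\label{limit}
\end{align}
\end{definition}

The array $(a_{j;N})$ follows $g_{0}$, since $e^{g_{0}}$ is continuous on
$[0,1]$. Also, the entrywise product of two arrays follows the sum of their
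profiles.

From now on, $U$ and $\Theta$ are independent random variables, uniform on
$(0,1)$ and $(0,2\pi)$, respectively. The next result is the form of
\cite[Theorem 2.8]{KZ} that we need.

\begin{proposition}\label{roots.prop}
Suppose $(u_{j;N})$ follows a concave profile $g$ with radius function $r$, and
let $Q^{N}(z)=\sum_{j=0}^{N}\xi_{j}u_{j;N}z^{j}$. Then $\nu(Q^{N})/N$ converges
weakly in probability to the law $\sigma$ of $r(U)e^{i\Theta}$.
\end{proposition}

Comparing total masses gives $\deg Q^{N}/N\rightarrow1$ in probability, so
$\sigma$ is the limiting root distribution of $Q^{N}$. We prepare for the proof
with two lemmas.

\begin{lemma}\label{point.lem}
In the setting of Proposition \ref{roots.prop}, for every $z\neq0$ outside at
most one circle,
\[
\frac{1}{N}\log|Q^{N}(z)|\longrightarrow
M(z):=\max_{0\leq\alpha\leq1}\big(g(\alpha)+\alpha\log|z|\big)
\quad\text{in probability.}
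\]
\end{lemma}

\begin{proof}
The function $\phi(\alpha)=g(\alpha)+\alpha\log|z|$ is constant on
$(\alpha_{\min},1]$ for at most one value of $|z|$, which we exclude. Write
$M=M(z)$ and fix $\varepsilon>0$.

\textbf{Upper bound.} We have
$\limsup\frac{1}{N}\log\max_{j}|u_{j;N}z^{j}|\leq M$. Indeed, take a maximizing
$j$ for each $N$ and apply \eqref{upper} to the subsequences along which $j/N$
converges. By the logarithmic moment condition,
\[
\mathbb{P}\Big(\max_{j\leq N}|\xi_{j}|>e^{\varepsilon N}\Big)
\leq(N+1)\,\mathbb{P}(\log|\xi_{0}|>\varepsilon N)\longrightarrow0.
\]
Since $Q^{N}$ has $N+1$ terms,
$\mathbb{P}(|Q^{N}(z)|>e^{N(M+2\varepsilon)})\rightarrow0$.

\textbf{Lower bound.} Fix $k\geq1$. On $(\alpha_{\min},1]$, the function $\phi$
is continuous and nonconstant, with supremum $M$. So this interval contains
points $\beta_{1},\ldots,\beta_{k}$ with
\[
\phi(\beta_{1})>\cdots>\phi(\beta_{k})>M-\varepsilon.
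\]
The indices $j_{i}=\lfloor\beta_{i}N\rfloor$ are distinct for large $N$. Put
$v_{i}=u_{j_{i};N}z^{j_{i}}$ and $\delta=e^{N(M-\varepsilon)}$. By
\eqref{limit}, $|v_{i}|=e^{N\phi(\beta_{i})+o(N)}$. Hence, for every fixed
nonzero $y\in\mathbb{C}^{k}$,
\begin{equation}
|y_{1}v_{1}+\cdots+y_{k}v_{k}|/\delta\longrightarrow\infty, \label{separated}
\end{equation}
because the first nonzero term dominates both the later terms and $\delta$.

Form $\tilde{Q}^{N}$ from $Q^{N}$ by replacing
$\xi_{j_{1}},\ldots,\xi_{j_{k}}$ with independent copies. Given the other
$\xi_{j}$, the values $Q^{N}(z)$ and $\tilde{Q}^{N}(z)$ are independent and
identically distributed. By the Cauchy--Schwarz inequality and then the
triangle inequality,
\begin{align*}
\mathbb{P}(|Q^{N}(z)|\leq\delta)^{2}
&\leq\mathbb{P}(|Q^{N}(z)|\leq\delta,\ |\tilde{Q}^{N}(z)|\leq\delta)\\
&\leq\mathbb{P}(|\eta_{1}v_{1}+\cdots+\eta_{k}v_{k}|\leq2\delta),
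\end{align*}
where $\eta_{1},\ldots,\eta_{k}$ are independent copies of $\xi_{0}-\xi_{1}$,
which we may take to be the same for all $N$. By \eqref{separated} and bounded
convergence, the last probability tends to
\[
\mathbb{P}(\eta_{1}=\cdots=\eta_{k}=0)=\mathbb{P}(\xi_{0}=\xi_{1})^{k}.
\]
Now $\mathbb{P}(\xi_{0}=\xi_{1})<1$ and $k$ is arbitrary, so
$\mathbb{P}(|Q^{N}(z)|\leq e^{N(M-\varepsilon)})\rightarrow0$.
\end{proof}

\begin{lemma}\label{potential.lem}
Let $Q^{N}$ be any random polynomials of degree at most $N$, let $\sigma$ be a
compactly supported probability measure, and let $\kappa\in\mathbb{R}$. Suppose
that, for almost every $z\in\mathbb{C}$,
\[
\frac{1}{N}\log|Q^{N}(z)|\longrightarrow\kappa+\int\log|z-w|\,d\sigma(w)
\quad\text{in probability.}
\]
Then $\nu_{N}:=\nu(Q^{N})/N$ converges weakly in probability to $\sigma$.
\end{lemma}

\begin{proof}
The limit is finite for almost every $z$, so the event $Q^{N}\equiv0$ has
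probability tending to zero. On that event we replace $Q^{N}$ by $1$. Let
$\psi$ be a smooth function supported in a disk $K=\{|z|\leq R\}$, and define
on $K\times K$
\[
L_{w}(z,z')=\log\frac{|z-w|}{|z'-w|},\qquad
F_{N}=\int L_{w}\,d(\nu_{N}-\sigma)(w).
\]

The norms $\Vert L_{w}\Vert_{L^{2}(K\times K)}$ are bounded by a constant $C$
independent of $w\in\mathbb{C}$. For $|w|\leq2R$, this holds because
$\log|\cdot|$ is locally square integrable, and for $|w|>2R$ we have
$|L_{w}|\leq\log3$. Minkowski's inequality gives the deterministic bound
$\Vert F_{N}\Vert_{L^{2}(K\times K)}\leq2C$.

On the other hand,
\[
\int L_{w}(z,z')\,d\nu_{N}(w)
=\frac{1}{N}\log|Q^{N}(z)|-\frac{1}{N}\log|Q^{N}(z')|,
\]
so $F_{N}(z,z')\rightarrow0$ in probability for almost every $(z,z')$. Let
$\Omega$ be the probability space. On the finite measure space
$\Omega\times K\times K$, the sequence $F_{N}$ is bounded in $L^{2}$ and tends
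to zero in measure. It therefore tends to zero in $L^{1}$.

Since $\int_{K}\log|z-w|\,\Delta\psi(z)\,d^{2}z=2\pi\psi(w)$ and
$\int_{K}\Delta\psi(z)\,d^{2}z=0$, Fubini's theorem gives
\[
\int\psi\,d(\nu_{N}-\sigma)=\frac{1}{2\pi\operatorname{area}(K)}
\int_{K}\int_{K}F_{N}(z,z')\,\Delta\psi(z)\,d^{2}z\,d^{2}z'.
\]
Thus $\int\psi\,d\nu_{N}\rightarrow\int\psi\,d\sigma$ in probability, for every
smooth, compactly supported $\psi$. No mass is lost at infinity, because
$\nu_{N}(\mathbb{C})\leq1=\sigma(\mathbb{C})$: if $0\leq\psi\leq1$ and $\psi=1$
on the support of $\sigma$, then $\int(1-\psi)\,d\nu_{N}\rightarrow0$ in
probability. The convergence therefore extends to all bounded continuous
functions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{roots.prop}]
We have $g(\alpha)=g(1)+\int_{\alpha}^{1}\log r(\beta)\,d\beta$ on $[0,1]$,
with both sides equal to $-\infty$ below the threshold. So for $z\neq0$,
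\[
g(\alpha)+\alpha\log|z|
=g(1)+\int_{0}^{\alpha}\log|z|\,d\beta+\int_{\alpha}^{1}\log r(\beta)\,d\beta.
\]
As $r$ is nondecreasing, the right-hand side is largest when $\alpha$ is the
length of the interval $\{\beta:r(\beta)\leq|z|\}$. With \eqref{mean}, this
gives
\[
M(z)=g(1)+\int_{0}^{1}\log\max(|z|,r(\beta))\,d\beta
=g(1)+\int\log|z-w|\,d\sigma(w).
\]
Lemmas \ref{point.lem} and \ref{potential.lem} now give the result.
\end{proof}

\subsection{The case of \texorpdfstring{$Q_{t}^{N}$}{Q}}

In this subsection, we assume that $b>0$ if $a=b$. Let
$\alpha_{\min}^{t}=\max(0,-ct)$ and define
\begin{equation}
G_{t}(\alpha)=b\int_{0}^{t}\log(\alpha+cs)\,ds,\qquad
\alpha_{\min}^{t}\leq\alpha\leq1, \label{Gt}
\end{equation}
with $G_{t}(\alpha)=-\infty$ for $\alpha<\alpha_{\min}^{t}$. The expression
\eqref{Gt} equals $bt\log\alpha$ when $c=0$, and
\[
\frac{b}{c}\big[(\alpha+ct)\log(\alpha+ct)-\alpha\log\alpha\big]-bt
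\]
when $c\neq0$. Thus $G_{t}$ is a profile with threshold $\alpha_{\min}^{t}$,
and $G_{t}'(1)$ is finite. By \eqref{Gt}, it is concave when $b\geq0$.

\begin{lemma}\label{multiplier.lem}
The array $(\lambda_{j;N})$ follows $G_{t}$.
\end{lemma}

\begin{proof}
By Stirling's formula, $\gamma(x)/x^{b}\rightarrow1$ as $x\rightarrow\infty$.
Since $\gamma$ is continuous, it follows that $|\gamma(x)|\leq Cx^{b}$ for all
$x\geq1$.

Let $j/N\rightarrow\alpha$. Pairs with $j+cNt<0$ have $\lambda_{j;N}=0$, and
there are only finitely many of them if $\alpha>\alpha_{\min}^{t}$. So we may
assume that $j+cNt\geq0$ along the sequence, and hence that
$\alpha\geq\alpha_{\min}^{t}$. For $0<s<n/N$, put
\[
x_{N}(s)=j+1+c\lfloor Ns\rfloor,\qquad
f_{N}(s)=\log|N^{-b}\gamma(x_{N}(s))|.
\]
Then $x_{N}(s)/N-(\alpha+cs)\rightarrow0$ uniformly, and
\begin{equation}
\frac{1}{N}\log|\lambda_{j;N}|=\int_{0}^{n/N}f_{N}(s)\,ds,\qquad
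f_{N}(s)\leq\log C+b\log\frac{x_{N}(s)}{N}. \label{fN}
\end{equation}

If $\alpha>\alpha_{\min}^{t}$, then $\alpha+cs$ is bounded away from zero. So
$f_{N}(s)=b\log(\alpha+cs)+o(1)$ uniformly, and \eqref{limit} follows.

It remains to prove \eqref{upper} at $\alpha=\alpha_{\min}^{t}$. For each
$s\in(0,t)$, we still have $f_{N}(s)\rightarrow b\log(\alpha+cs)$. Indeed,
either $\alpha+cs>0$, or else $\alpha=c=0$, in which case $b>0$ and
$f_{N}(s)\rightarrow-\infty$ by \eqref{fN}. Extend $f_{N}$ by zero to
$(0,t+1)$. By Fatou's lemma, it suffices to bound the $f_{N}$ from
\textit{above} by one integrable function. If $b\geq0$, a constant will do, by
\eqref{fN}. If $b<0$, then $c\neq0$. Taking $s_{0}=0$ if $c>0$ and $s_{0}=t$ if
$c<0$, we have
\[
x_{N}(s)\geq1+|c|\,\big|\lfloor Ns\rfloor-Ns_{0}\big|
\geq\min(1,|c|)\,N|s-s_{0}|.
\]
By \eqref{fN}, a constant multiple of $1+\big|\log|s-s_{0}|\big|$ is then an
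upper bound.
\end{proof}

\section{The push-forward theorem}

Let $g_{t}=g_{0}+G_{t}$. The remaining hypotheses of \cite[Theorem 4.4]{HHJK}
are the following.

\begin{assumption}\label{concave.assumption}
The profile $g_{0}$ is strictly concave on $(0,1]$, and $g_{t}$ is concave on
$(\alpha_{\min}^{t},1]$. If $a=b$, then $b>0$.
\end{assumption}

The condition on $g_{t}$ is automatic when $b\geq0$, but negative $b$ is also
allowed. By Proposition \ref{roots.prop}, $P_{0}^{N}$ has a limiting root
distribution $\mu_{0}$, and we define $\alpha_{0}$ by \eqref{alpha0}.

\begin{definition}\label{transport.def}
For $\alpha>\alpha_{\min}^{t}$, let
\[
\rho_{t}(\alpha)=e^{-G_{t}'(\alpha)}=
\begin{cases}
\left(\dfrac{\alpha+t(a-b)}{\alpha}\right)^{\frac{b}{b-a}} & a\neq b\\[8pt]
e^{-bt/\alpha} & a=b,
\end{cases}
\]
and let $\rho_{t}(\alpha)=0$ for $\alpha\leq\alpha_{\min}^{t}$. The
\textbf{transport map} is
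\[
T_{t}(w)=w\,\rho_{t}(\alpha_{0}(|w|)).
\]
\end{definition}

This is the map of \cite[Definition 4.3]{HHJK}. The convention at
$\alpha_{0}(|w|)=\alpha_{\min}^{t}$ is immaterial, since such $w$ form a
$\mu_{0}$-null set by \eqref{rank} below.

\begin{theorem}[Push-forward theorem for $Q_{t}^{N}$]\label{push.thm}
Under Assumptions \ref{initial.assumption} and \ref{concave.assumption}, the
polynomials $Q_{t}^{N}$ have limiting root distribution
\[
\sigma_{t}=(T_{t})_{\#}\mu_{0}.
\]
\end{theorem}

\begin{corollary}[Push-forward theorem for $P_{t}^{N}$]\label{push.cor}
Under the same assumptions, the polynomials $P_{t}^{N}$ have limiting root
distribution
\[
\mu_{t}=\frac{1}{1+t(a-b)}
\begin{cases}
(T_{t})_{\#}\mu_{0}+t(a-b)\delta_{0} & a\geq b\\[2pt]
(T_{t})_{\#}(\mu_{0}|_{A_{t}}) & a<b,
\end{cases}
\]
where $A_{t}=\{w:\alpha_{0}(|w|)>t(b-a)\}$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{push.thm}]
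Let $r_{0}$ be the radius function of $g_{0}$. By Lemma \ref{multiplier.lem},
the array $(a_{j;N}\lambda_{j;N})$ follows $g_{t}$, which is a concave profile
with radius function $r_{0}\rho_{t}$. Applying Proposition \ref{roots.prop} to
$P_{0}^{N}$ and to $Q_{t}^{N}$, we find that $\mu_{0}$ and $\sigma_{t}$ are the
laws of
\begin{equation}
W_{0}=r_{0}(U)e^{i\Theta}\qquad\text{and}\qquad
W_{t}=r_{0}(U)\rho_{t}(U)e^{i\Theta}. \label{coupling}
\end{equation}
Since $g_{0}$ is strictly concave, $r_{0}$ is strictly increasing. So
$\alpha_{0}(r_{0}(\alpha))=\mathbb{P}(r_{0}(U)\leq r_{0}(\alpha))=\alpha$ for
$0<\alpha<1$, that is,
\begin{equation}
\alpha_{0}(|W_{0}|)=U. \label{rank}
\end{equation}
Hence $W_{t}=T_{t}(W_{0})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{push.cor}]
We have $\nu(P_{t}^{N})=\nu(Q_{t}^{N})+\lceil cNt\rceil\delta_{0}$. By
Proposition \ref{roots.prop}, $\nu(P_{t}^{N})/N$ therefore converges weakly in
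probability to $\sigma_{t}+ct\delta_{0}$, a measure of mass $1+ct>0$. Dividing
by the mass gives the claim for $c\geq0$. If $c<0$, then $T_{t}$ vanishes on
the complement of $A_{t}$, which has $\mu_{0}$-measure $-ct$ by \eqref{rank}.
Thus $\sigma_{t}+ct\delta_{0}=(T_{t})_{\#}(\mu_{0}|_{A_{t}})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff.thm}]
If $g_{0}$ were affine on some interval, $r_{0}$ would be a positive constant
inside that interval and $\alpha_{0}$ would have a jump. So $g_{0}$ is strictly
concave, and Corollary \ref{push.cor} applies with $a=0$ and $b=1$. Here
$\gamma(x)=x-1$, so $Q_{t}^{N}=N^{-n}z^{n}(d/dz)^{n}P_{0}^{N}$. The roots of
$P_{t}^{N}$ are thus those of the $n$-th derivative, with at most one extra
root at the origin. Finally, $\rho_{t}(\alpha)=1-t/\alpha$ for $\alpha>t$,
which gives $T_{t}(w)=w-t/m_{0}(w)$ on $A_{t}$.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{push.thm}, strict concavity of $g_{0}$ was used
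only for \eqref{rank}. Without it, \eqref{coupling} still describes $\mu_{0}$
and $\sigma_{t}$. This recovers the randomized transport that
\cite[Section 4]{HHJK} uses for the Kac polynomials, whose limiting root
distribution lies on a circle.
\end{remark}

\end{document}
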